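\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\newcommand{\II}{\mathbb{I}}
\newcommand{\U}{\mathsf{set}}
\newcommand{\el}{\mathsf{el}}
\newcommand{\Bool}{\mathsf{bool}}
\newcommand{\Path}{\mathsf{path}}
\newcommand{\ttt}{\mathsf{tt}}
\newcommand{\fff}{\mathsf{ff}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\coe}{\mathsf{coe}}
\newcommand{\com}{\mathsf{com}}
\newcommand{\cfill}{\mathsf{fill}}
\newcommand{\hPi}{\widehat{\Pi}}
\newcommand{\hSg}{\widehat{\Sigma}}
\newcommand{\hPath}{\widehat{\mathsf{path}}}
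\newcommand{\hBool}{\widehat{\mathsf{bool}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Syn}{\mathcal{I}}
\newcommand{\Pred}{\mathcal{P}}

\begin{document}

\title{Canonicity for XTT by Proof-Irrelevant Computability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of canonicity for XTT, the cubical type theory for
Bishop sets of Sterling, Angiuli, and Gratzer. The type-case operator of XTT
allows computability to be defined as a mere property of terms modulo judgmental
equality, so that no equation between terms has to be verified. Coercion and
composition are handled together by one short induction. The proof uses neither
a reduction relation nor topos theory.
\end{abstract}

\maketitle

\section{Introduction}

Canonicity takes a line to state, and for the simply typed $\lambda$-calculus it
takes a page to prove: one says which closed terms of each type are computable,
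and checks that the rules produce no others. Add a universe and an interval, and
the page tends to become a monograph. Must it? We show that it need not in the
case of XTT, a cubical type theory with definitional uniqueness of identity
proofs, by giving a short proof of the main theorem of~\cite{SAG22}.

\begin{mainthm}[Canonicity]
Every closed term $M:\Bool$ of XTT is judgmentally equal to $\ttt$ or to $\fff$.
\end{mainthm}

\subsection{Notions of computability in type theory}

\subsubsection{Predicates and reduction}

Tait's method~\cite{Tait} assigns to each type a set of computable terms. For a
universe, one declares the code of a function type to be computable when its
domain and codomain are, and builds its predicate from theirs~\cite{ML}. As
Coquand explains~\cite{Coquand}, this is ambiguous on terms modulo judgmental
equality: for all one knows, a code might equal two function codes with different
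domains, or both a function code and the code of the booleans. The traditional
remedy is to work with raw terms and let a reduction relation choose the
decomposition~\cite{Allen,Harper,AOV}. In cubical type theory one must then
reconcile reduction with the substitution of dimensions~\cite{Huber,AFH}.

\subsubsection{Families and gluing}

The other remedy is to record the decomposition in a \emph{witness} of
computability~\cite{Coquand,CHS}. Reduction disappears, but witnesses are data:
each operation of the theory must be defined on them, and each equation must be
proved for them.

Both proofs of canonicity for XTT that we know are of this kind. The
first~\cite{SAG19}, for an earlier version of the theory, constructs realizers for
coercion and composition and verifies their laws. The second~\cite{SAG22} works in
an Artin gluing of presheaf categories. It uses a nerve functor,
Hofmann--Streicher universes and their realignment property, induction-recursion
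inside the glued category, and the tininess of the interval. Later frameworks, such
as synthetic Tait computability~\cite{SA21} and internal sconing~\cite{BKS},
streamline the structural part of gluing arguments. They keep the witnesses, and
with them the obligation to verify the equations.

\subsubsection{Our contribution}

XTT needs neither remedy. Its universe has a type-case operator, included
in~\cite{SAG22} for the sake of type checking, and this operator already
decomposes codes in a way that respects judgmental equality
(Lemma~\ref{lem:noconf}). Hence Tait's sets of terms are well defined as they
stand. Since computability is then a property of equivalence classes, all
equations between terms hold in the resulting model automatically.

What remains is to show that coercion and composition preserve computability. We
prove that \emph{any} term which is computable on an open box is computable
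(Lemma~\ref{lem:fill}). That statement does not mention the composition operator,
so we never compute a composite in a function, pair, or path type. Boundary
separation is invoked once, for the booleans.

The ingredients have precedents. Indexing computability by contexts of dimensions
is common to~\cite{Huber,AFH,SAG19,SAG22}; its algebraic form is credited
in~\cite{SAG22} to Awodey. Our fixed point construction is in the style of Allen
and Harper~\cite{Allen,Harper}, and the layout of the model follows
Coquand~\cite{Coquand}. Deriving injectivity and disjointness of constructors from
an eliminator is standard~\cite{McBride}, and the observation that boundaries
determine composites in XTT is from~\cite{SAG19}. To our knowledge, the use of
type-case to remove the witnesses from this canonicity proof is new, as is the
treatment of composition in Lemma~\ref{lem:fill}. From~\cite{SAG22} we take only
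the definition of XTT. We work in classical set theory.

\section{XTT and its models}\label{sec:xtt}

We recall the theory from~\cite[\S2]{SAG22}. Throughout, $=$ denotes judgmental
equality, and substitutions act on the right.

\subsection{Judgmental structure and connectives}

Besides types and terms, XTT has \emph{dimensions} $r:\II$, among them $0$ and $1$,
and \emph{face formulas} $\phi$. A context may be extended by $x:A$, by $i:\II$, or
by the assumption that $\phi$ is true. The formula $r=s$ is true exactly when $r$
and $s$ are judgmentally equal, and $\phi\lor\psi$ is true if either disjunct is.
We write $\partial r$ for $r=0\lor r=1$.

If $\phi\lor\psi$ is true, a type or term is uniquely specified by giving it under
$\phi$ and under $\psi$, compatibly on the overlap, and a formula is true if it is
true under each disjunct. If $0=1$ is true, there is exactly one type and exactly
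one term of each type, and every formula is true.

There are dependent products, dependent sums, and path types
$\Path_{j.A}(a_0,a_1)$, all with $\beta$- and $\eta$-laws. A path $p$ can be applied
to a dimension, and $p(\epsilon)=a_\epsilon$ for $\epsilon\in\{0,1\}$. The type
$\Bool$ has elements $\ttt,\fff$ and a dependent eliminator $\mathsf{if}$ with two
computation rules.

\subsection{The universe of Bishop sets}

Each \emph{code} $A:\U$ determines a type $\el(A)$. There are four constructors of
codes, which $\el$ sends to the corresponding types:
\[
  \hBool,\qquad \hPi(B,C),\qquad \hSg(B,C),\qquad \hPath(B,b_0,b_1).
\]
The arguments of a constructor $k$ range over a telescope $D_k$, which is empty for
$\hBool$ and is otherwise given by
\begin{align*}
  D_{\hPi}=D_{\hSg}&=(B:\U,\ C:\el(B)\to\U),\\
  D_{\hPath}&=(u_0,u_1:\U,\ B:\Path_{\_.\U}(u_0,u_1),\ b_0:\el(u_0),\ b_1:\el(u_1)).
\end{align*}
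\emph{Type-case} eliminates a code into any type depending on $\U$. It has one
branch for each $k$, binding the variables of $D_k$, and on $k(\vec d)$ it equals
that branch instantiated at $\vec d$.

\emph{Boundary separation} says that terms $a,b:\el(A)$ are equal if they are equal
under $\partial s$. For a variable $s$ it suffices, by the uniqueness rule for
disjunctions, that $a[\epsilon/s]=b[\epsilon/s]$ for both $\epsilon\in\{0,1\}$.

\begin{nota}
For an expression $X$ in context $\Gamma,i:\II$, we write $X_r$ for $X[r/i]$. For a
substitution $\gamma:\Delta\to\Gamma$, we write
$\gamma^+:(\Delta,i)\to(\Gamma,i)$ for its extension fixing $i$.
\end{nota}

Let $A$ be a code in context $\Gamma,i$, and let $r,s$ be dimensions in $\Gamma$.
\emph{Coercion} extends $a:\el(A_r)$ to a term $\cfill^r_A(a):\el(A)$ in context
$\Gamma,i$, whose instance at $r'$ is usually written
$\coe^{r\rightsquigarrow r'}_{i.A}(a)$. Of its laws we use the following, the second
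being a case of regularity:
\begin{align}
  \cfill^r_A(a)_r&=a,\label{eq:start}\\
  \cfill^r_{\hBool}(a)&=a,\label{eq:bool}\\
  \cfill^r_{\hSg(B,C)}(p)&=\langle y,\ \cfill^r_{C(y)}(\snd\,p)\rangle
    &&\text{where } y=\cfill^r_B(\fst\,p),\label{eq:sg}\\
  \cfill^r_{\hPi(B,C)}(f)_{r'}(x)&=\cfill^r_{C(y)}(f(y_r))_{r'}
    &&\text{where } y=\cfill^{r'}_B(x).\label{eq:pi}
\end{align}
\emph{Composition} extends a term $u:\el(A)$, given in context $\Gamma,i$ under the
assumption $i=r\lor\partial s$, to a term $\com^{r,s}_A(u):\el(A)$ in context
$\Gamma,i$ that equals $u$ under that assumption. The other laws of these two
operations are equations between terms, and their form will not matter.

\subsection{Models}\label{sec:models}

The rules form a signature in Uemura's logical framework, whose semantics is as
follows~\cite{Uemura}. A \emph{model} is a category of contexts with a terminal
object, together with presheaves interpreting the judgments and natural operations
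satisfying the equations. Each context extension must exist, with its usual
universal property. A \emph{morphism} of models preserves the operations, and
preserves the terminal object and context extensions up to isomorphism. A
\emph{2-cell} $\alpha:F\Rightarrow G$ is a natural transformation such that
$Fa=(Ga)\alpha_\Gamma$ for every element $a$ of a judgment in context $\Gamma$.

We cite one result, which Uemura proves for every signature: \emph{there is a
bi-initial model $\Syn$}. That is, $\Syn$ has a morphism to every model, and any two
parallel morphisms out of $\Syn$ are related by a unique 2-cell. As in~\cite{SAG22},
the syntax of XTT is by definition $\Syn$, and unqualified words such as ``term''
refer to $\Syn$.

\section{Cubical computability predicates}\label{sec:pred}

\begin{conv}\label{conv}
In this section and the next we assume that $\ttt\neq\fff$ in the empty context.
The opposite case takes one line in Section~\ref{sec:canonicity}.
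\end{conv}

\begin{defi}
A \emph{cube} is a context $\Psi=(i_1,\dots,i_n:\II)$ with $n\geq0$. We put
$\II(\Psi)=\{0,1,i_1,\dots,i_n\}$. A \emph{cube map} $\Phi\to\Psi$ is a
substitution that sends each variable of $\Psi$ into $\II(\Phi)$. The letters
$\sigma,\tau$ always denote cube maps.
\end{defi}

Substituting $0$ for all variables shows that $\ttt\neq\fff$ over every cube. It
follows that $0=1$ is not true over any cube.

\subsection{Computable codes}

\begin{lem}[No confusion]\label{lem:noconf}
Over a cube, if $k(\vec d)=k'(\vec d')$ for constructors $k$ and $k'$, then $k$ and
$k'$ are the same constructor and $\vec d=\vec d'$.
\end{lem}

\begin{proof}
Apply the type-case that returns $\ttt$ on $k$ and $\fff$ on the other
constructors. Since $\ttt\neq\fff$, the constructors agree. If $k$ has arguments,
regard $D_k$ as an iterated dependent sum. It has a closed element $d_0$, built
from $\hBool$, $\ttt$, and constant functions or paths. The type-case that returns
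the tuple of arguments on $k$, and $d_0$ elsewhere, gives $\vec d=\vec d'$.
\end{proof}

\begin{con}[Computable codes]\label{con:codes}
We define a partial function $\sem{-}$ that sends a code $A$ over a cube $\Psi$ to
a set of terms of type $\el(A)$ over $\Psi$. We call $A$ \emph{computable} when
$\sem A$ is defined, and then call the elements of $\sem A$ computable too. Below,
$\sigma$ ranges over all cube maps $\Phi\to\Psi$, and $t$ ranges over $\II(\Phi)$.
\begin{enumerate}
\item $\hBool$ is computable, and $\sem{\hBool}=\{\ttt,\fff\}$.
\item $\hPi(B,C)$ and $\hSg(B,C)$ are computable if all the codes $B\sigma$, and
  all the codes $C\sigma(x)$ with $x\in\sem{B\sigma}$, are computable. Then
  \begin{align*}
    \sem{\hPi(B,C)}&=\{f\mid\forall\sigma\ \forall x\in\sem{B\sigma}.\
      f\sigma(x)\in\sem{C\sigma(x)}\},\\
    \sem{\hSg(B,C)}&=\{p\mid\forall\sigma.\ \fst\,p\sigma\in\sem{B\sigma}
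      \text{ and }\snd\,p\sigma\in\sem{C\sigma(\fst\,p\sigma)}\}.
  \end{align*}
\item $\hPath(B,b_0,b_1)$ is computable if all the codes $B\sigma(t)$ are
  computable and $b_\epsilon\sigma\in\sem{B\sigma(\epsilon)}$ for all $\sigma$ and
  $\epsilon\in\{0,1\}$. Then
  \[
    \sem{\hPath(B,b_0,b_1)}=\{p\mid\forall\sigma\ \forall t.\
      p\sigma(t)\in\sem{B\sigma(t)}\}.
  \]
\end{enumerate}
The codes that a clause requires to be computable are the \emph{components} of the
code it introduces.

By Lemma~\ref{lem:noconf}, at most one instance of one clause applies to a given
code, so the clauses define an operator on partial functions. This operator is
monotone for inclusion of graphs, because a clause consults only the values at the
components. We let $\sem-$ be its least fixed point, obtained by transfinite
iteration from the empty function. The \emph{rank} of a computable code is the stage
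at which it enters the domain. Its components have smaller rank.
\end{con}

\begin{lem}[Stability]\label{lem:stable}
If $A$ is computable, then $A\sigma$ is computable, its components are among those
of $A$, and $a\in\sem A$ implies $a\sigma\in\sem{A\sigma}$.
\end{lem}

\begin{proof}
Constructors commute with substitution, and the conditions for $A\sigma$ and
$a\sigma$ at $\tau$ are the conditions for $A$ and $a$ at $\sigma\tau$.
\end{proof}

In particular, a pair $p$ lies in $\sem{\hSg(B,C)}$ as soon as $\fst\,p\in\sem B$
and $\snd\,p\in\sem{C(\fst\,p)}$. We use stability freely from now on.

\subsection{Coercion and composition}

\begin{lem}[Filling]\label{lem:fill}
Let $A$ be a computable code over a cube $(\Psi,i)$, let $r\in\II(\Psi)$, and let
$a:\el(A)$ be a term over $(\Psi,i)$ such that $a_r$ is computable. Then $a$ is
computable in each of the following cases:
\begin{enumerate}
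\item[(I)] $a=\cfill^r_A(a_r)$;
\item[(II)] for some $s\in\II(\Psi)$, the term $a\tau$ is computable for all $\tau$
  with $s\tau\in\{0,1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We argue by induction on the rank of $A$, for all $\Psi,r,a$ and both cases at once.

\smallskip\noindent\emph{Booleans.}
Here $a_r$ is a constant $c\in\{\ttt,\fff\}$. In case (I), $a=c$ by~\eqref{eq:bool}.
In case (II), if $s$ is $0$ or $1$, take $\tau$ to be the identity. If $s$ is a
variable, each face $a[\epsilon/s]$ is computable and hence a constant. Substituting
$r[\epsilon/s]$ for $i$ in this face gives $a_r[\epsilon/s]$, so the constant is
$c$. Thus $a=c$ by boundary separation.

\smallskip\noindent\emph{Sums, $A=\hSg(B,C)$.}
The term $\fst\,a$ satisfies the hypotheses of the lemma for the code $B$:
by~\eqref{eq:sg} in case (I), and by the definition of $\sem-$ in case (II). So
$\fst\,a$ is computable, and $C(\fst\,a)$ is a component of $A$. For the same
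reasons, $\snd\,a$ satisfies the hypotheses for $C(\fst\,a)$, and so it is computable
too.

\smallskip
In the two remaining cases we must test $a$ at every cube map into $(\Psi,i)$. Such
a map has the form $\sigma^+[r'/i]$, with $\sigma:\Phi\to\Psi$ and $r'\in\II(\Phi)$.
Substituting $\sigma^+$ preserves the hypotheses of the lemma and creates no new
components. It therefore suffices to test $a$ at the maps $[r'/i]$ with
$r'\in\II(\Psi)$.

\smallskip\noindent\emph{Paths, $A=\hPath(B,b_0,b_1)$.}
Given $t\in\II(\Psi)$, we show that $a_{r'}(t)$ is computable. Consider the term
$a(t)$, whose code $B(t)$ is a component of $A$. Its instance $a_r(t)$ at $r$ is
computable. Whenever $t\tau=\epsilon\in\{0,1\}$, we have
$a(t)\tau=b_\epsilon\tau$, which is computable. So $a(t)$ falls under case (II) with
$s=t$. By induction it is computable, and so is its instance $a_{r'}(t)$.

\smallskip\noindent\emph{Products, $A=\hPi(B,C)$.}
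Given $x\in\sem{B_{r'}}$, we show that $a_{r'}(x)$ is computable. Put
$y=\cfill^{r'}_B(x)$. Then $y_{r'}=x$ by~\eqref{eq:start}, and $y$ is computable by
induction, using case (I) with $r'$ in place of $r$. Hence $C(y)$ is a component of
$A$. Define a term of type $\el(C(y))$ by
\[
  c=\cfill^r_{C(y)}(a_r(y_r))\ \text{ in case (I)},
  \qquad
  c=a(y)\ \text{ in case (II)}.
\]
In both cases $c_r=a_r(y_r)$ is computable, and $c$ falls under the same case as
$a$. By induction $c$ is computable, and so is $c_{r'}$. Finally
$c_{r'}=a_{r'}(x)$, by~\eqref{eq:pi} in case (I) and by $y_{r'}=x$ in case (II).
\end{proof}

\section{XTT in computability predicates}\label{sec:model}

We now show that every term preserves computability. We express this induction on
syntax as the construction of a model $\Pred$ lying over $\Syn$.

\subsection{Judgmental structure}

An \emph{environment} for a context $\Gamma$ is a cube $\Psi$ with a substitution
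$\gamma:\Psi\to\Gamma$. A set $R$ of environments is \emph{stable} if $\gamma\in R$
implies $\gamma\sigma\in R$.

\begin{con}[Judgments]
A context of $\Pred$ is a pair $(\Gamma,R)$, where $R$ is a stable set of
environments for $\Gamma$. A morphism $(\Delta,R')\to(\Gamma,R)$ is a substitution
$\delta$ with $\delta R'\subseteq R$. The empty context with all its environments is
terminal. Over $(\Gamma,R)$ the judgments are as follows.
\begin{enumerate}
\item A \emph{type} is a type $A$ in $\Gamma$ together with a set $P_\gamma$ of
  terms of $A\gamma$ for each $\gamma\in R$, such that
  $P_\gamma\sigma\subseteq P_{\gamma\sigma}$. Its \emph{terms} are the terms $a:A$
  that are \emph{valid}, meaning that $a\gamma\in P_\gamma$ for all $\gamma\in R$.
  The extended context has the environments $(\gamma,x)$ with $\gamma\in R$ and
  $x\in P_\gamma$.
\item A \emph{dimension} is a dimension $r$ in $\Gamma$ such that
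  $r\gamma\in\II(\Psi)$ for all $\gamma:\Psi\to\Gamma$ in $R$. The extended context
  has the environments $(\gamma,t)$ with $\gamma\in R$ and $t\in\II(\Psi)$.
\item A \emph{formula} is a formula $\phi$ in $\Gamma$ together with a stable set
  $S\subseteq R$ such that $\phi\gamma$ is true for all $\gamma\in S$. It is
  \emph{true} if $\phi$ is true and $S=R$. The extended context is
  $((\Gamma,\phi),S)$.
\end{enumerate}
A morphism $\delta$ acts on syntax by substitution, on $P$ by
$(P\delta)_\gamma=P_{\delta\gamma}$, and on $S$ by inverse image. A morphism into an
extended context is then exactly a morphism $\delta$ into $(\Gamma,R)$ together with,
respectively, a valid term, a dimension, or the truth of the substituted formula.
This is the required universal property. We write $\pi:\Pred\to\Syn$ for the map
that forgets $R$, $P$, and $S$.
\end{con}

Each operation of $\Pred$ will act on the underlying syntax as the same operation of
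$\Syn$.

\begin{rem}[Equations between terms]\label{rem:free}
Two dimensions of $\Pred$, or two terms of one type of $\Pred$, are equal as soon as
their images under $\pi$ are. So every rule that concludes such an equation holds in
$\Pred$: apply $\pi$ to its premises and use the rule in $\Syn$. This covers the
$\beta$- and $\eta$-laws, the naturality of term formers, boundary separation, and
all laws of coercion and composition. It remains to give the predicates of formulas
and types, to check the rules for truth and for equality of types, and to show that
term formers preserve validity.
\end{rem}

\subsection{Cubical structure}

\begin{con}[Face formulas]
The constants $0$ and $1$ are dimensions of $\Pred$. We equip $r=s$ with the set
$\{\gamma\in R\mid r\gamma=s\gamma\}$, and the disjunction of $(\phi,S)$ and
$(\psi,T)$ with $S\cup T$. Both commute with substitution. The formula $r=s$ is true
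exactly when $r$ and $s$ are equal, and a disjunction is true if either disjunct is.

If the disjunction is true, then $R=S\cup T$. A term defined by cases is valid,
since at each $\gamma\in R$ it equals one of its branches. Likewise, a formula true
under both disjuncts is true. Two types that agree on the overlap have predicates
that agree on $S\cap T$, and these combine uniquely into a predicate over $R$.

If $0=1$ is true, then $R$ is empty, since $0=1$ is not true over any cube. All
predicates are then empty families and all terms are valid, so the rules for $0=1$
are inherited from $\Syn$.
\end{con}

\subsection{Type structure}

\begin{con}[Connectives]\label{con:types}
Let $P$ and $Q$ be the predicates of $A$ and $B$. At an environment $\gamma$, with
$\sigma$ and $t$ ranging as in Construction~\ref{con:codes}, we assign the following
sets:
\[
\begin{array}{ll}
  \Bool & \{\ttt,\fff\}\\[2pt]
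  (x:A)\to B & \{f\mid\forall\sigma\ \forall x\in P_{\gamma\sigma}.\
     f\sigma(x)\in Q_{(\gamma\sigma,x)}\}\\[2pt]
  (x:A)\times B & \{p\mid\fst\,p\in P_\gamma\text{ and }
     \snd\,p\in Q_{(\gamma,\fst\,p)}\}\\[2pt]
  \Path_{j.A}(a_0,a_1) & \{p\mid\forall\sigma\ \forall t.\
     p\sigma(t)\in P_{(\gamma\sigma,t)}\}\\[2pt]
  \U & \text{the computable codes}\\[2pt]
  \el(E) & \sem{E\gamma}.
\end{array}
\]
The last set is defined because $E$ is a valid term of $\U$. These sets are closed
under cube maps, in the last two rows by Lemma~\ref{lem:stable}. They commute with
substitution along $\delta$, because evaluating before or after the substitution
gives the same clause at $\delta\gamma$.

An abstraction with a valid body is valid, because
$(\lambda x.b)\gamma\sigma(x)=b(\gamma\sigma,x)$. Application preserves validity, as
one sees by taking $\sigma$ to be the identity. The same two arguments apply to
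paths. Pairing, projections, $\ttt$, and $\fff$ are immediate. For $\mathsf{if}$,
let $b$ be the scrutinee and $P$ the predicate of the motive. Since $b\gamma$ is
$\ttt$ or $\fff$, the instance of the eliminator at $\gamma$ equals that of the
corresponding branch, which lies in $P_{(\gamma,b\gamma)}$.
\end{con}

\subsection{The universe of Bishop sets}

\begin{con}[Codes and type-case]
Construction~\ref{con:types} equips each telescope $D_k$ with a predicate. Unfolding
it gives exactly the conditions in Construction~\ref{con:codes}, up to stability.
Thus:
\begin{quote}
a code is computable if and only if it is $k(\vec d)$ for a constructor $k$ and
arguments $\vec d$ in the predicate of $D_k$.
\end{quote}
The ``if'' direction shows that the constructors preserve validity. The four
decoding equations hold in $\Pred$, because the clauses for $\sem-$ are the first
four rows of Construction~\ref{con:types}.

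The ``only if'' direction handles type-case. Let $E$ be a valid scrutinee, let $P$
be the predicate of the motive, and let $\gamma\in R$. Write $E\gamma=k(\vec d)$ as
above. Then $(\gamma,\vec d)$ is an environment in the context of the branch for
$k$. The instance of the type-case at $\gamma$ equals that branch at
$(\gamma,\vec d)$, which lies in $P_{(\gamma,k(\vec d))}=P_{(\gamma,E\gamma)}$.
\end{con}

\begin{con}[Coercion and composition]
Let $A$ be a valid code over the extension of $(\Gamma,R)$ by $i:\II$. For
$\gamma:\Psi\to\Gamma$ in $R$, the environment $\gamma^+$ belongs to this extension,
so $A\gamma^+$ is a computable code over $(\Psi,i)$. Every environment of the
extension has the form $\gamma^+[r'/i]$. Hence a term of $\el(A)$ is valid once its
instances at all $\gamma^+$ are computable.

If $a:\el(A_r)$ is valid, then $\cfill^r_A(a)\gamma^+$ is computable
by~\eqref{eq:start} and case (I) of Lemma~\ref{lem:fill}.

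Now let $u$ be valid under $i=r\lor\partial s$, and put
$a=\com^{r,s}_A(u)\gamma^+$. If $i\tau=r\gamma\tau$ or $s\gamma\tau\in\{0,1\}$, then
$\gamma^+\tau$ lies in the predicate of this formula, so $a\tau=u\gamma^+\tau$ is
computable. Therefore $a_{r\gamma}$ is computable, and case (II) of
Lemma~\ref{lem:fill} applies with the dimension $s\gamma$. So $a$ is computable.
\end{con}

\subsection{Summary}

Together with Remark~\ref{rem:free}, these constructions account for all the rules.

\begin{prop}\label{prop:model}
Under Convention~\ref{conv}, $\Pred$ is a model of XTT and $\pi:\Pred\to\Syn$ is a
morphism of models. \qed
\end{prop}

\section{Canonicity for XTT}\label{sec:canonicity}

\begin{thm}[Canonicity]\label{thm:main}
Every closed term $M:\Bool$ of XTT is judgmentally equal to $\ttt$ or to $\fff$.
\end{thm}

\begin{proof}
If $\ttt=\fff$ in the empty context, then
$M=\mathsf{if}(\ttt;M,\ttt)=\mathsf{if}(\fff;M,\ttt)=\ttt$.

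Otherwise Proposition~\ref{prop:model} applies. Bi-initiality gives a morphism
$F:\Syn\to\Pred$ and a 2-cell $\alpha:\mathrm{id}\Rightarrow\pi F$, so that
$M=(\pi FM)\alpha_{\diamond}$, where $\diamond$ is the empty context. Let $1$ be the
context of $\Pred$ consisting of $\diamond$ and all its environments. Since
$F\diamond$ is terminal, there is a morphism $v:1\to F\diamond$. Since
$\pi F\diamond$ is terminal, $\pi v=\alpha_\diamond$. Thus $(FM)v$ is a boolean of
$\Pred$ over $1$ whose underlying term is $M$. Its validity at the identity
environment says that $M\in\{\ttt,\fff\}$.
\end{proof}

The theorem does not assert that the two alternatives exclude each other, and its
proof does not need this. For completeness we check that they do.

\begin{prop}
In the empty context, $\ttt\neq\fff$.
\end{prop}

\begin{proof}
Interpret contexts as sets and types as families of sets (within a Grothendieck
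universe), $\II$ and $\Bool$ as two-element sets, and formulas as subsets. Products
and sums are standard, and each path type is a singleton. Interpret $\U$ as the set
of well-founded trees generated by the four constructors together with their
decodings, and type-case as case analysis. As $\partial s$ is always true, boundary
separation is trivial and a composite is its own argument.

Every code decodes to a nonempty finite set. Define
$c_{A,A'}:\el(A)\to\el(A')$ by recursion on the larger of the heights of $A$ and
$A'$:
\begin{align*}
  c_{\hPi(B,C),\hPi(B',C')}(f)(x)&=c_{C(y),C'(x)}(f(y))
    &&\text{where }y=c_{B',B}(x),\\
  c_{\hSg(B,C),\hSg(B',C')}\langle x,z\rangle&=\langle y,c_{C(x),C'(y)}(z)\rangle
    &&\text{where }y=c_{B,B'}(x).
\end{align*}
Take the identity for two boolean codes, and any function in the other cases. By
induction $c_{A,A}$ is the identity. Hence
$\coe^{r\rightsquigarrow r'}_{i.A}=c_{A_r,A_{r'}}$ satisfies regularity
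and~\eqref{eq:start}--\eqref{eq:pi}, and the law at path codes holds because path
types are singletons. This model separates $\ttt$ from $\fff$.
\end{proof}

\section{Perspective and outlook}

\subsection{Further equations}

Because the proof never verifies an equation between terms, it is indifferent to
additional ones.

\begin{cor}
Theorem~\ref{thm:main} holds for every extension of the signature of XTT by rules
whose conclusions are equations between terms.
\end{cor}

\begin{proof}
Sections~\ref{sec:pred} and~\ref{sec:model} use only that $\Syn$ is a model, so they
apply to the bi-initial model of the extension. The new rules hold in $\Pred$ by
Remark~\ref{rem:free}, and the proof of Theorem~\ref{thm:main} is unchanged.
\end{proof}

Two examples are equality reflection, and boundary separation for the elements of
$\U$ itself, which is used in the discussion of type checking
in~\cite[\S2.3.4]{SAG22}.

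\subsection{The role of the closed universe}

Our argument depends on Lemma~\ref{lem:noconf}, and therefore on the feature of XTT
that its authors regard as least suited to mathematics~\cite[\S8.1]{SAG22}. For a
universe without type-case, injectivity and disjointness of constructors need a
separate argument; Carneiro et al.~\cite{Inversion} give one, for non-cubical
theories, that avoids normalization. For univalent universes, and for results about
open terms, we offer no replacement for gluing.

\end{document}
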